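\documentclass{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{pg}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CC}{C}
\newcommand{\Ttor}{\widehat{\operatorname{Tor}}{}}
\newcommand{\Tn}[1]{\Ttor^{\langle #1\rangle}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
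\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Partial vanishing of Tate homology]{Partial vanishing of Tate homology\\ and the depth of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Jorgensen proved that the derived tensor product of complexes $M$ and $N$ over a local ring $R$ has depth $e=\depth M+\depth N-\depth R$, if $M$ has finite Gorenstein projective dimension and all Tate homology of the pair vanishes. We prove that vanishing in degrees $i\ge -e-1$ suffices, and we replace the assumption on Gorenstein dimension by a weaker condition that is both necessary and sufficient.

None of these degrees can be omitted, even over Gorenstein rings. In fact, in every dimension there is a Gorenstein ring over which the depths of two Tor-independent modules and of their tensor product can be prescribed independently.
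\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The depth of a tensor product is, in general, not determined by the depths of the factors. Let $R$ be a commutative noetherian local ring, and let $M$ and $N$ be finitely generated $R$-modules that are Tor-independent, i.e.\ $\Tor^R_i(M,N)=0$ for $i\ge1$. The equality
\begin{equation}\tag{A}
\depth_R(M\otimes_RN)=\depth_RM+\depth_RN-\depth R
\end{equation}
is due to Auslander \cite{Au} when $M$ has finite projective dimension, and to Huneke and Wiegand \cite{HW} when $R$ is complete intersection. Its extension to complexes,
\begin{equation}\tag{B}
\depth_R(M\Lt_RN)=\depth_RM+\depth_RN-\depth R,
\end{equation}
goes back to Foxby \cite{Fo} and is called the \emph{derived depth formula}. We write $e$ for the right-hand side. Christensen and Jorgensen \cite[thm.~2.3]{CJ} proved (B) for $M$ of finite Gorenstein projective dimension and $N$ bounded above, assuming that the Tate homology $\Ttor^R_i(M,N)$ vanishes for every $i\in\ZZ$.

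For finitely generated modules, the vanishing hypothesis has since been relaxed. Still assuming that $M$ has finite G-dimension, Celikbas, Liang, and Sadeghi \cite[thm.~1.2]{CLS} derived (A) from vanishing of Tate homology in degrees $i\le0$ and of G-relative homology in positive degrees; see \cite{CLSS} for a variant that involves a semidualizing module. Over Cohen--Macaulay rings, Sadeghi \cite[cor.~4.3]{Sa} needs Tate homology to vanish only for $-\max\{\depth M,\depth N\}\le i\le0$. Asgharzadeh, Celikbas, and Sadeghi \cite[thm.~3.1]{ACS} identify, under conditions on supports, the low local cohomology of $M\otimes_RN$ with Tate homology. A separate line of work, which does not enter here, is based on quasi-projective dimension; see Ferraro and Lyle \cite{FL}.

Some hypothesis is needed. Kimura, Lyle, Otake, and Takahashi \cite{KLOT} showed that (A) can fail over Gorenstein rings, as the inequality $\depth(M\otimes N)\ge e$ need not hold. The opposite inequality is studied by Kimura, Lyle, and Soto Levins \cite{KLS} under the name (rdep). They ask in \cite[question~7.3(1)]{KLS} whether it can fail over a positively graded, generically Gorenstein algebra.
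\begin{center}
$\ast\ \ast\ \ast$
\end{center}
To every complex $M$ and integer $n$ we attach a homology theory $\Tn{n}_*(M,-)$, which is Tate homology if $\Gpd M\le n$. The main result, Theorem~\ref{main}, assumes only that $\Tn{n}_i(M,N)$ vanishes for $i\ge-e-1$. It then gives a necessary and sufficient condition, on $M$ alone, for (B) to hold. The condition is automatic if $\Gpd M\le n$. For a finitely generated module and $n=\depth R-\depth M$, it is the non-vanishing of the single module $\Ext^n_R(M,R)$. The theorem is derived from a formula, Proposition~\ref{formula}, that computes the depth of $M\Lt_RN$ with no vanishing assumption, outside of one critical case.

In Section~\ref{sec:aus} the same method yields (A), over any local ring, from finitely many conditions. This contains the theorems from \cite{CLS} and \cite{Sa} quoted above.

The last two sections show that the range $i\ge-e-1$ is the right one. For each degree in that range, Theorem~\ref{each} provides a pair over a Gorenstein ring that violates (B) and has Tate homology in that degree only. The endpoint $-e-1$ is needed even for Tor-independent finitely generated modules. The examples that show this violate (rdep) over graded Gorenstein algebras, which answers the question above; we know of no earlier Gorenstein ring where (rdep) fails. They lead to Theorem~\ref{any}: over a suitable Gorenstein ring, Tor-independence imposes no relation at all among the three depths in (A).

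\section{Tate homology of arbitrary complexes}

\noindent
Throughout, $(R,\m,k)$ is a commutative noetherian local ring and $E$ is the injective hull of $k$. Unadorned functors are taken over $R$. Complexes are graded homologically. For a complex $X$ we set $\CC_i(X)=\Coker\partial_{i+1}$, and we write $X_{\ge n}$ and $X_{<n}$ for the hard truncations. We call $X$ \emph{bounded above} if $X_i=0$ for $i\gg0$. For semi-projective and semi-injective resolutions see \cite[sec.~1]{CJ}.

\begin{pg}\label{depth}\textbf{Depth.}
The depth of a complex $X$ is $\inf\{i\mid\Ext^i(k,X)\ne0\}$. One has
\begin{equation}\label{sup}
\depth X\ge-\sup\HH(X).
\end{equation}
If $s=\sup\HH(X)$ is finite, then $\Ext^{-s}(k,X)\cong\Soc\HH_s(X)$; see \cite[1.5]{FI}. Thus equality holds in \eqref{sup} if $\HH_s(X)$ has non-zero socle, for example if it is $\m$-torsion.

Let $X\to Y\to Z\to\Sigma X$ be an exact triangle with $\depth Z>-\infty$. The long exact sequence for $\Ext(k,-)$ gives
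\begin{equation}\label{dl}
\depth Y\ge\min\{\depth X,\depth Z\},
\end{equation}
with equality unless $\depth X=\depth Z+1<\infty$.
\end{pg}

The next lemma is the computation at the heart of the proof of \cite[thm.~2.3]{CJ}. Note that $L$ need not be semi-flat.

\begin{lem}\label{kunneth}
Let $L$ be a bounded above complex of flat modules and $N$ a bounded above complex. For each $i\in\ZZ$ there is an isomorphism
\[
\Ext^i(k,L\otimes N)\cong\bigoplus_{p}\HH_p(L\otimes k)\otimes_k\Ext^{i+p}(k,N).
\]
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $N\to I$ with $I$ a bounded above complex of injective modules, and let $C$ be its cone. The double complex $L_p\otimes C_q$ has acyclic columns and finitely many non-zero terms on each diagonal, so $L\otimes C$ is acyclic. Hence $L\otimes N\to L\otimes I$ is a quasi-isomorphism. Its target is a bounded above complex of injective modules, so it computes $\Ext(k,L\otimes N)$. By flatness one has
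\[
\Hom(k,L\otimes I)\cong L\otimes\Hom(k,I)\cong(L\otimes k)\otimes_k\Hom(k,I).
\]
Now apply the K\"unneth formula.
\end{proof}

\begin{pg}\label{completion}\textbf{Completions.}
Let $P\to M$ be a semi-projective resolution and $n$ an integer. An \emph{$n$-completion} of $P$ is a complex $T$ of flat modules with $T_{\ge n}=P_{\ge n}$ and the following property:
\begin{quote}
For $i\le n$, every homomorphism from $T_i$ to a flat module that vanishes on the image of $\partial_{i+1}$ factors through $\partial_i$.
\end{quote}
In other words, $\HH_{-i}(\Hom(T,F))=0$ for all $i\le n$ and all flat modules $F$.

By Enochs \cite[prop.~5.1]{En}, every $R$-module $C$ has a flat preenvelope: a map to a flat module through which all maps from $C$ to flat modules factor. Taking flat preenvelopes $\CC_i(T)\to T_{i-1}$ for $i=n,n-1,\dots$ one obtains an $n$-completion. The added part is a flat resolvent of $\CC_n(P)$ in the sense of \cite{En}.
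\end{pg}

\begin{lem}\label{unique}
Let $T$ be an $n$-completion of $P$ and let $T'$ be a complex of flat modules. Every morphism $T_{\ge n}\to T'_{\ge n}$ extends to a morphism $T\to T'$. Up to homotopy equivalence, $T$ depends only on $M$ and $n$.
\end{lem}

\begin{proof}
Let $i\le n$ and assume that $\varphi$ has been defined in degrees $\ge i$. The map $\partial\varphi_i$ vanishes on the image of $\partial_{i+1}$, so it can be written $\varphi_{i-1}\partial_i$. This proves the first claim.

Next let $\psi\colon T\to T'$ be a morphism, let $i\le n$, and assume given maps $h_j\colon T_j\to T'_{j+1}$ for $j\ge i$ with $\psi_j=\partial h_j+h_{j-1}\partial$ for $j>i$. One has $(\psi_i-\partial h_i)\partial_{i+1}=\partial\partial h_{i+1}=0$, so $\psi_i-\partial h_i=h_{i-1}\partial_i$ for some $h_{i-1}$. By induction, $\psi$ is null-homotopic.

Any two semi-projective resolutions of $M$ are linked by mutually inverse homotopy equivalences. Truncate these at $n$ and extend them to the completions. By the previous paragraph, the extensions are mutually inverse up to homotopy.
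\end{proof}

\begin{pg}\label{tate}\textbf{Tate homology of level $n$.}
For $T$ as above and any complex $N$, set
\[
\Tn{n}_i(M,N)=\HH_i(T\otimes N).
\]
The identity on $P_{\ge n}$ extends to a morphism $\tau\colon T\to P$, unique up to homotopy. It induces \emph{comparison maps} $\Tn{n}_i(M,N)\to\Tor_i(M,N)$. If $N$ is a module, then they are bijective for $i>n$. There are two cases where this theory is familiar.

(1) Assume $\Gpd M\le n$. This means that there is a complete resolution $T\to P\to M$, where $T$ is a totally acyclic complex of projective modules and $T_i\to P_i$ is bijective for $i\ge n$. A flat module $F$ has finite projective dimension \cite{Je,RG}, so $\Hom(T,F)$ is acyclic. Thus $T$ is an $n$-completion, and $\Tn{n}_*(M,N)$ is the Tate homology $\Ttor_*(M,N)$ of \cite{Ia,CJ}.

(2) Let $M$ be a finitely generated module and $n\ge0$, and write $(-)^*=\Hom(-,R)$. Splice $P_{\ge n}$ with the dual of a free resolution of $(\Omega^nM)^*$, all modules being finitely generated. The result $T$ is an $n$-completion, because $\Hom(T,F)\cong T^*\otimes F$. For a module $N$ one gets, in terms of the transpose of Auslander and Bridger \cite{AB},
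\[
\Tn{n}_i(M,N)\cong\Ext^{n+1-i}(\Tr\Omega^nM,N)\quad\text{for }i\le n.
\]
\end{pg}

\begin{pg}\label{triangle}\textbf{The comparison triangle.}
Set $L=\Cone(\tau_{<n})$. It is a complex of flat modules with $L_i=0$ for $i>n$. It is a subcomplex of $\Cone\tau$, the inclusion is degreewise split, and the quotient is the cone of the identity on $P_{\ge n}$, which is contractible. For every complex $N$ there is, therefore, an exact triangle
\begin{equation}\label{tri}
T\otimes N\longrightarrow M\Lt N\longrightarrow L\otimes N\longrightarrow\Sigma(T\otimes N).
\end{equation}
To describe the third term we use the invariant
\[
\gamma_n(M)=\sup\{i\le n\mid\Tor_i(M,E)\ne0\}\in\ZZ\cup\{-\infty\}.
\]
For a finitely generated module, $\Tor_i(M,E)$ is the Matlis dual of $\Ext^i(M,R)$.
\end{pg}

\begin{lem}\label{third}
Let $N$ be a bounded above complex of finite depth $t$, and set $\gamma=\gamma_n(M)$. One has $\depth(L\otimes N)=t-\gamma$. If $\gamma$ is finite, then
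\[
\Ext^{t-\gamma}(k,L\otimes N)\cong\Soc\Tor_\gamma(M,E)\otimes_k\Ext^t(k,N).
\]
\end{lem}

\begin{proof}
The Matlis dual of $T\otimes E$ is $\Hom(T,\widehat R)$, and $\widehat R$ is flat. Hence $\HH_i(T\otimes E)=0$ for $i\le n$. By \eqref{tri}, the module $\HH_i(L\otimes E)$ is isomorphic to $\Tor_i(M,E)$ for $i\le n$, and it is zero for $i>n$. So $\sup\HH(L\otimes E)=\gamma$, and the homology of $L\otimes E$ is $\m$-torsion.

Lemma~\ref{kunneth} gives $\Ext^{-p}(k,L\otimes E)\cong\HH_p(L\otimes k)$. It now follows from \ref{depth} that $\sup\HH(L\otimes k)=\gamma$, and that $\HH_\gamma(L\otimes k)\cong\Soc\Tor_\gamma(M,E)$ if $\gamma$ is finite. Apply Lemma~\ref{kunneth} again, this time to $N$.
\end{proof}

\section{Depth and partial vanishing---the main theorem}

\noindent
We begin with a formula that requires no vanishing.

\begin{prp}\label{formula}
Let $M$ be a complex, let $T$ be an $n$-completion of a semi-projective resolution of $M$, and let $N$ be a bounded above complex of finite depth $t$. Set
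\[
\gamma=\gamma_n(M),\qquad h=t-\gamma,\qquad\text{and}\qquad\delta=\depth(T\otimes N).
\]
There is an inequality $\depth(M\Lt N)\ge\min\{h,\delta\}$, and equality holds unless $\delta=h+1<\infty$. If $\delta>h$, then there is an exact sequence
\[
0\to\Ext^h(k,M\Lt N)\to\Soc\Tor_\gamma(M,E)\otimes_k\Ext^t(k,N)\xrightarrow{\ \kappa\ }\Ext^{h+1}(k,T\otimes N).
\]
\end{prp}

\begin{proof}
In view of Lemma~\ref{third}, the first assertion is \eqref{dl} for the triangle \eqref{tri}. The displayed sequence is part of the long exact sequence for $\Ext(k,-)$.
\end{proof}

Here is the main result. It places no boundedness or finiteness condition on the homology of $M$.

\begin{thm}\label{main}
Let $M$ be a complex and $N$ a bounded above complex, both of finite depth, and set $e=\depth M+\depth N-\depth R$. Let $n$ be an integer such that
\[
\Tn{n}_i(M,N)=0\quad\text{for all }i\ge-e-1.
\]
The derived depth formula holds for $M$ and $N$ if and only if one has
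\begin{equation}\label{cond}
\gamma_n(M)=\depth R-\depth M.
\end{equation}
The equality \eqref{cond} holds under each of the following conditions.
\begin{enumerate}
\item[(a)] $\Gpd M\le n$.
\item[(b)] $\Tn{n}_i(M,R)=0$ for all $i\ge-\depth M-1$.
\item[(c)] $M$ is a finitely generated module, $n=\depth R-\depth M$, and $\Ext^n(M,R)$ is non-zero. The last requirement is met if $R$ and $M$ are Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
Adopt the notation from Proposition~\ref{formula}. The equality \eqref{cond} says that $h=e$. By the hypothesis and \eqref{sup} one has $\delta\ge e+2$. If $h\le e$, then $\delta\ge h+2$, and the proposition gives $\depth(M\Lt N)=h$. If $h>e$, then it gives $\depth(M\Lt N)\ge\min\{h,\delta\}>e$. Thus the depth of $M\Lt N$ is $e$ if and only if $h=e$.

The derived depth formula is trivially true for the pair $(M,R)$, for which $e=\depth M$. So (b) implies \eqref{cond} by what was just proved. Condition (a) implies (b), as $T$ is then acyclic. Condition (c) implies \eqref{cond} by Matlis duality. Finally, a Cohen--Macaulay module over a Cohen--Macaulay ring has grade $\depth R-\depth M$.
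\end{proof}

We spell out the consequences for ordinary Tate homology.

\begin{cor}\label{gpd}
Let $M$ be a complex of finite Gorenstein projective dimension and $N$ a bounded above complex, both of finite depth. Set
\[
e=\depth M+\depth N-\depth R\qquad\text{and}\qquad\sigma=\sup\{i\mid\Ttor_i(M,N)\ne0\}.
\]
\begin{enumerate}
\item[(a)] If $\sigma<-e-1$, then $\depth(M\Lt N)=e$, and there is an isomorphism
\[
\Ext^e(k,M\Lt N)\otimes_k\Ext^{\depth R}(k,R)\cong\Ext^{\depth M}(k,M)\otimes_k\Ext^{\depth N}(k,N).
\]
\item[(b)] If $\sigma$ is finite and different from $-e-1$, and $\Ttor_\sigma(M,N)$ has non-zero socle, then $\depth(M\Lt N)=\min\{e,-\sigma\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $n\ge\Gpd M$. As shown above, \eqref{cond} holds, so $h=e$ in Proposition~\ref{formula}. In (a) the target of $\kappa$ is zero, both for $N$ and for $R$ in place of $N$. Hence each side of the displayed formula is isomorphic to
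\[
\Soc\Tor_\gamma(M,E)\otimes_k\Ext^{\depth N}(k,N)\otimes_k\Ext^{\depth R}(k,R).
\]
In (b) one has $\delta=-\sigma\ne e+1$ by \ref{depth}.
\end{proof}

\begin{rmk}
If $M$ or $N$ has depth $\infty$, then both sides of (B) are $\infty$. This is the first step in the proof of \cite[thm.~2.3]{CJ}, and it does not use Tate homology. The rest of that theorem is the case $\sigma=-\infty$ of Corollary~\ref{gpd}(a).

In the setting of the corollary, Proposition~\ref{formula} gives a complete criterion. The formula (B) holds if and only if $\delta\ge e$ and, in case $\delta=e+1$, the map $\kappa$ is not injective. We shall see that $\kappa$ can be injective.
\end{rmk}

\begin{exa}
Jorgensen and \c Sega \cite{JS06} construct an artinian local $k$-algebra $A$, with residue field $k$, and a finitely generated reflexive $A$-module $X$ such that $\Ext_A^i(X,A)=0$ and $\Ext_A^i(X^*,A)\ne0$ for all $i\ge1$. Let $T$ be the $0$-completion for $X$ from \ref{tate}(2). Then $T^*$ is acyclic, and $\HH_i(T)$ is non-zero exactly for $i\le-2$.

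(1) The theorem reaches beyond finite Gorenstein dimension. The acyclic complex $\Sigma^{-1}T^*$ is a $0$-completion for $X^*$. Let $A'$ be a local $k$-algebra and $N'$ a finitely generated $A'$-module of infinite G-dimension. Over $R=A\otimes_kA'$, both $M=X^*\otimes_kA'$ and $N=A\otimes_kN'$ have infinite G-dimension. Yet $\Tn{0}_*(M,N)$ vanishes, and condition \ref{main}(c) holds with $n=0$.

(2) Condition \eqref{cond} does not follow from the vanishing hypothesis. Over $A$, the complex $M=T_{\ge-3}$ has depth $2$, and $T$ is a $(-2)$-completion of it. The complex $T\otimes E$ is the Matlis dual of $T^*$, so it is acyclic. Hence $\Tn{-2}_*(M,E)=0$, while $\gamma_{-2}(M)<-2$.
\end{exa}

\section{Auslander's depth formula}\label{sec:aus}

\noindent
Let $R$ be Gorenstein and let $M$ and $N$ be non-zero, finitely generated, and Tor-independent. Their Tate homology vanishes in degrees above $g=\depth R-\depth M$. By Corollary~\ref{gpd}, the formula (A) thus follows from vanishing of the $\depth N+2$ modules $\Ttor_i(M,N)$ with $-e-1\le i\le g$.

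The next theorem requires neither Tor-independence nor a Gorenstein hypothesis. For $g=0$ the mechanism is that of Auslander and Bridger's exact sequence \cite[prop.~2.6]{AB} for the evaluation map $M\otimes N\to\Hom(M^*,N)$.

\begin{thm}\label{aus}
Let $M$ and $N$ be non-zero finitely generated modules such that $g=\depth R-\depth M$ is non-negative, and set $e=\depth N-g$. Assume that one has $\Tn{g}_0(M,N)=0$ and that the comparison maps $\Tn{g}_i(M,N)\to\Tor_i(M,N)$ are bijective for $1\le i\le g$.
\begin{enumerate}
\item[(a)] If $\Tn{g}_i(M,N)=0$ for $-e<i<0$, then $\depth(M\otimes N)\ge e$.
\item[(b)] If $\Tn{g}_i(M,N)=0$ for $-e-1\le i<0$, then $\depth(M\otimes N)=e$ holds if and only if $\Ext^g(M,R)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the triangle \eqref{tri} for $n=g$, and set $Z=L\otimes N$. The comparison maps are bijective for all $i\ge1$ and injective for $i=0$, so $\HH_i(Z)=0$ holds for $i\ge1$. Consequently, in the derived category the morphism $M\Lt N\to Z$ factors through $\HH_0(M\Lt N)=M\otimes N$. Complete the resulting morphism to a triangle $X\to M\otimes N\to Z\to\Sigma X$. Comparing its homology sequence with that of \eqref{tri}, one finds
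\[
\HH_i(X)=0\ \text{ for }i\ge0\qquad\text{and}\qquad\HH_i(X)\cong\Tn{g}_i(M,N)\ \text{ for }i<0.
\]
By \eqref{sup}, the depth of $X$ is at least $e$ in (a) and at least $e+2$ in (b). By Lemma~\ref{third} one has $\depth Z=\depth N-\gamma_g(M)\ge e$, with equality if and only if $\Ext^g(M,R)\ne0$. Both claims now follow from \eqref{dl}.
\end{proof}

\begin{rmk}
Assume that $M$ has finite G-dimension. This dimension is then $g$, and $\Ext^g(M,R)$ is non-zero. By the exact sequence that links Tate, absolute, and G-relative homology \cite[thm.~1]{Ia}, the comparison maps are bijective in positive degrees if G-relative homology vanishes in positive degrees. So part (b) contains \cite[thm.~1.2]{CLS}.

The theorem also contains \cite[cor.~4.3]{Sa}, where $R$ is Cohen--Macaulay. Indeed, one has $e+1\le\max\{\depth M,\depth N\}$ unless both modules are maximal Cohen--Macaulay. In that case $e=\dim R$, and part (a) already gives equality.
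\end{rmk}

\section{No degree can be omitted}

\noindent
In the remaining sections, $k$ is a field with an element $\alpha\ne0$ of infinite multiplicative order, and $(-)^\vee$ denotes the $k$-dual. Our examples start from a complex of Gasharov and Peeva \cite{GP}. The idea of testing it against modules that detect a single power of $\alpha$ is due to Jorgensen and \c Sega \cite{JS04}. We verify the properties we need.

\begin{pg}\label{gp}\textbf{A totally acyclic complex.}
Set
\[
B=k[x_1,x_2,x_3,x_4]/(x_1^2,\,x_2^2,\,x_3^2,\,x_4^2,\,x_3x_4,\,x_1x_4+x_2x_4,\,\alpha x_1x_3+x_2x_3).
\]
The component $B_2$ has basis $x_1x_2,x_1x_3,x_1x_4$, and $B_3=0$, so $B$ has length $8$. Let $D$ be given by $D_i=B^2$ and
\[
\partial_i=\begin{pmatrix}x_1&\alpha^ix_3\\x_4&x_2\end{pmatrix}\qquad(i\in\ZZ).
\]
The relations yield $\partial_i\partial_{i+1}=0$. Let $c,c'$ be the columns of $\partial_i$ and $r,r'$ its rows. The space $B_2\oplus B_2$ is spanned by $x_1c,\dots,x_4c,x_1c',x_3c'$, and also by $x_1r,\dots,x_4r,x_1r',x_4r'$. Thus $\partial_i$ and its transpose have images of length $2+6=8$, which is half the length of $B^2$. It follows that $D$ and $\Hom_B(D,B)$ are acyclic. So is $D\otimes_BB^\vee\cong\Hom_B(D,B)^\vee$.
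\end{pg}

\begin{pg}\label{test}\textbf{Test modules.}
For a module $V$ over the polynomial ring $k[\theta]$, let $W(V)$ be the $B$-module $V\oplus V$ with
\[
x_1(v,v')=(0,\theta v)\qquad\text{and}\qquad x_l(v,v')=(0,v)\ \text{ for }l=2,3,4.
\]
Write $D_i\otimes_BW(V)=V^2\oplus V^2$. The differential kills the second summand and maps the first to the second by the matrix $\left(\begin{smallmatrix}\theta&\alpha^i\\1&1\end{smallmatrix}\right)$. Hence there are isomorphisms of vector spaces
\[
\HH_i(D\otimes_BW(V))\cong\Ker(\theta-\alpha^i\mid V)\oplus\Coker(\theta-\alpha^{i+1}\mid V).
\]
We use two instances.

(1) For $j\in\ZZ$ set $W_j=W(k[\theta]/(\theta-\alpha^j))$. This module has length $2$ and is isomorphic to $W_j^\vee$. One has $\HH_i(D\otimes_BW_j)\ne0$ exactly for $i\in\{j-1,j\}$.

(2) Set $W=W(k[\theta]_{(\theta-1)})$. The homology of $D\otimes_BW$ is one-dimensional and sits in degree $-1$. It is spanned by the class of $\varepsilon\otimes w$, where $\varepsilon$ is the first basis vector of $D_{-1}$ and $w$ is the socle element $(0,1)$ of $W$.
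\end{pg}

The next theorem is stated for $e=0$. Any other value is obtained by shifting $N$.

\begin{thm}\label{each}
For every integer $j\ge-1$ there exist a Gorenstein local ring $R$, a complex $M$ with finitely generated total homology, and a bounded complex $N$, such that
\begin{enumerate}
\item[(a)] $\depth M+\depth N-\depth R=0$;
\item[(b)] $\Ttor_i(M,N)=0$ for all $i\ne j$;
\item[(c)] $\depth(M\Lt N)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
The trivial extension $A_0=B\ltimes B^\vee$ is an artinian Gorenstein local ring; see \cite[thm.~3.3.6]{BH}. By \ref{gp} the complex $T=D\otimes_BA_0$ is acyclic, and hence totally acyclic. View $W$ as an $A_0$-module via $A_0\to B$, so that $T\otimes_{A_0}W=D\otimes_BW$. Over $A_0$, equality holds in \eqref{sup} for all complexes with bounded above homology. In the first two cases below we take $R=A_0$.

\emph{The case $j\ge1$.} Let $M$ be the module $\CC_{-j-1}(T)$ and let $N=W$. Then (a) holds, and (b) follows from $\Ttor_i(M,N)\cong\HH_{i-j-1}(D\otimes_BW)$. Tate homology agrees with $\Tor$ in positive degrees, so $\depth(M\Lt N)=-j$.

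\emph{The case $j=-1$.} Let $U$ be the subcomplex of $T$ with $U_i=0$ for $i\ge0$, $U_{-1}=A_0\varepsilon$, and $U_i=T_i$ for $i\le-2$. Set $M=T/U$. This is a bounded below complex of finitely generated free modules, and $T\to M$ is a complete resolution. One has $\HH_i(M)\cong\HH_{i-1}(U)$. This module is zero for $i\ge1$, and for $i=0$ it contains $(\Soc A_0)\varepsilon$. Thus $\depth M=0$.

Embed $W/kw$ in an injective module $I$, and let $N$ be the complex $W\to I$ in degrees $0$ and $-1$. As $\HH_0(N)=kw$, one has $\depth N=0$, so (a) holds. The module $I$ is free, so $T\otimes I$ is acyclic and the projection $T\otimes N\to T\otimes W$ is a quasi-isomorphism. This gives (b).

Now consider the exact sequence
\[
0\to U\otimes N\to T\otimes N\to M\otimes N\to0.
\]
The complex $U\otimes N$ is zero in non-negative degrees, and its cycles of degree $-1$ are the scalar multiples of $\varepsilon\otimes w$. By \ref{test}(2), the map $\HH_{-1}(U\otimes N)\to\HH_{-1}(T\otimes N)$ is injective. It follows that $\HH_i(M\otimes N)=0$ for all $i\ge0$, whence $\depth(M\Lt N)\ge1$.

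\emph{The case $j=0$.} Let $M$ and $N$ be as in the previous case, and set $R=A_0[[y]]$. Base change from $A_0$ to $R$ is faithfully flat and raises the depth of a complex by $1$. The complexes $M'=M\otimes_{A_0}R$ and $N'=\Sigma(N\otimes_{A_0}R)$ therefore have depths $1$ and $0$, and their Tate homology is concentrated in degree $0$. Finally, one has $\depth_R(M'\Lt_RN')=\depth_{A_0}(M\Lt_{A_0}N)\ge1$.
\end{proof}

Together with Corollary~\ref{gpd}, this determines the sets $J\subseteq\ZZ$ for which vanishing of $\Ttor_{i-e}(M,N)$, for all $i\in J$, implies (B) in the setting of that corollary. They are exactly the sets that contain every integer $i\ge-1$.

\section{Tor-independent modules over Gorenstein rings}

\noindent
The module $W$ used above is not finitely generated. To produce finitely generated examples, we build a test module into the ring.

\begin{pg}\label{ring}\textbf{A Gorenstein algebra.}
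Set $B'=B\ltimes W_1$ and $A=B'\ltimes(B')^\vee$. This is an artinian Gorenstein local $k$-algebra with residue field $k$. It is positively graded if the generator of $W_1$ is given degree $1$ and the socle of $(B')^\vee$ degree $3$. There are algebra maps $B\to A\to B$ that compose to the identity, and we view $B$-modules as $A$-modules via the second one. As a $B$-module, $A$ is $B\oplus W_1\oplus B^\vee\oplus W_1^\vee$. By \ref{gp} and \ref{test}(1),
\begin{equation}\label{DA}
\HH_i(D\otimes_BA)\ne0\quad\text{exactly for }i\in\{0,1\}.
\end{equation}
\end{pg}

We pass from complexes over $A$ to modules by adjoining variables and taking syzygies, a device also used in \cite{KLOT,KLS}. Examples like the one in part (b) below first appeared in \cite{KLOT}.

\begin{prp}\label{basic}
Let $d\ge1$, let $S=A[t_1,\dots,t_d]$, and compute depth at the homogeneous maximal ideal of $S$.
\begin{enumerate}
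\item[(a)] There are Tor-independent finitely generated $S$-modules $M$ and $N$ with
\[
\depth M=d-1\qquad\text{and}\qquad\depth N=d=\depth(M\otimes_SN).
\]
Over the localization at that ideal, their Tate homology vanishes in all degrees $i\ge-e$, where $e=d-1$.
\item[(b)] For $d=1$ there are Tor-independent finitely generated $S$-modules $M$ and $N$ with $\depth M=1=\depth N$ and $\depth(M\otimes_SN)=0$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $K$ be the Koszul complex over $S$ on $t_1,\dots,t_d$. The augmentation $K\to A$ is a homotopy equivalence of $A$-complexes. Let $F$ be a complex of finitely generated free $A$-modules in non-negative degrees, and let $V\ne0$ be a finitely generated $A$-module. Set $G=F\otimes_AK$ and $N=V\otimes_AS$. Then $G$ is a complex of finitely generated free $S$-modules, $N$ has depth $d$, and one has
\[
\HH(G)\cong\HH(F)\qquad\text{and}\qquad\HH(G\otimes_SN)\cong\HH(F\otimes_AV).
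\]
These homology modules have finite length and are annihilated by $t_1,\dots,t_d$.

(a) Take $F=D_{\ge0}\otimes_BA$ and $V=B$. By \eqref{DA} one has $\sup\HH(G)=1$. On the other hand, $F\otimes_AV=D_{\ge0}$, so $G\otimes_SN$ has homology only in degree $0$.

The module $\CC_1(G)$ contains $\HH_1(G)$, so it has depth $0$. The sequences
\[
0\to\CC_{i+1}(G)\to G_i\to\CC_i(G)\to0
\]
are exact for $i\ge1$, so $M=\CC_d(G)$ has depth $d-1$. The complex $\Sigma^{-d}G_{\ge d}$ is a free resolution of $M$, whence $\Tor_i^S(M,N)\cong\HH_{d+i}(G\otimes_SN)=0$ for $i\ge1$. The exact sequence
\[
0\to M\otimes_SN\to G_{d-1}\otimes_SN\to\cdots\to G_0\otimes_SN
\]
shows that $M\otimes_SN$ has depth $d$.

Now localize at the homogeneous maximal ideal. On the punctured spectrum $G$ is locally split exact, so $M$ is locally free there, and the modules $\Ttor_i(M,N)$ have finite length. They vanish for $i\gg0$. Since $\depth(M\otimes N)>e$, Corollary~\ref{gpd} leaves only the possibility $\sigma=-e-1$.

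(b) Take $F=\Sigma^{-1}(D_{\ge1}\otimes_BA)$ and $V=W_2$. By \eqref{DA} and \ref{test}(1), the complex $G$ has homology only in degree $0$, while $\sup\HH(G\otimes_SN)=1$. The module $M=\CC_1(G)$ embeds in $G_0$, and $\Tor^S_i(M,N)\cong\HH_{i+1}(G\otimes_SN)=0$ holds for $i\ge1$. The tensor product $M\otimes_SN$ contains $\HH_1(G\otimes_SN)$, so it has depth $0$. In particular, $M$ is non-zero at the homogeneous maximal ideal, and it has depth $1$.
\end{proof}

Part (a) shows that the degree $-e-1$ cannot be dropped from Corollary~\ref{gpd}(a) or Theorem~\ref{aus}(b), for any value $e\ge0$. It also shows that (rdep) fails over the graded Gorenstein algebra $A[t]$. The two parts combine as follows.

\begin{thm}\label{any}
For every $d\ge1$ there is a Gorenstein local ring $R$ of dimension $d$ with the following property. For all $a,b,c\in\{0,\dots,d\}$ there are Tor-independent finitely generated $R$-modules $M$ and $N$ with
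\[
\depth M=a,\qquad\depth N=b,\qquad\text{and}\qquad\depth(M\otimes N)=c.
\]
\end{thm}

\begin{proof}
Set $S=A[t]$. Proposition~\ref{basic} provides Tor-independent pairs of $S$-modules for which the triple $(\depth M,\depth N,\depth(M\otimes_SN))$ is $(0,1,1)$, $(1,0,1)$, and $(1,1,0)$; the second pair is the first one reversed. The pair $(S,S)$ gives $(1,1,1)$. For each module $X$ that occurs here, the Koszul homology $\HH_0(t;X)$ is non-zero, and $\HH_1(t;X)$ is non-zero if and only if $X$ has depth $0$.

Let $Q$ be the localization of $S^{\otimes_k3d}=A^{\otimes_k3d}[t_1,\dots,t_{3d}]$ at its homogeneous maximal ideal. It is Gorenstein, and $t_1,\dots,t_{3d}$ is a system of parameters. Given $(a,b,c)$, list $3d$ pairs of $S$-modules: $d-a$ copies of the first pair, $d-b$ of the second, $d-c$ of the third, and $a+b+c$ copies of $(S,S)$. Let $M'$ be the tensor product over $k$ of the first entries and $N'$ that of the second entries, both localized to $Q$.

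By the K\"unneth formula, $M'$ and $N'$ are Tor-independent. By the same formula, the top non-zero Koszul homology on $t_1,\dots,t_{3d}$ of $M'$, $N'$, and $M'\otimes_QN'$ lies in degree $d-a$, $d-b$, and $d-c$, respectively. So these modules have depths $2d+a$, $2d+b$, and $2d+c$.

As $(a,b,c)$ varies, we get finitely many modules, all of depth at least $2d$. By prime avoidance there is a sequence $\boldsymbol y$ of length $2d$ in the maximal ideal that is regular on $Q$ and on all of them. Set
\[
R=Q/(\boldsymbol y),\qquad M=M'/\boldsymbol yM',\qquad\text{and}\qquad N=N'/\boldsymbol yN'.
\]
The ring $R$ is Gorenstein of dimension $d$. In the derived category one has
\[
M\Lt_RN\simeq(M'\Lt_QN')\Lt_QR\simeq(M'\otimes_QN')/\boldsymbol y(M'\otimes_QN').
\]
Thus $M$ and $N$ are Tor-independent, and the three depths are $a$, $b$, and $c$.
\end{proof}

We close with the counterpart for cohomology. By \cite[thm.~6.1]{CJ}, for non-zero finitely generated modules over a Gorenstein ring, vanishing of Tate cohomology forces the last non-zero $\Ext^i(M,N)$ to occur at $i=\depth R-\depth M$. The uniform Buchweitz condition of \cite{KLS} asks that it never occur earlier, Tate cohomology notwithstanding. It fails over the rings just constructed.

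\begin{cor}
Let $R$ be as in Theorem~\ref{any}. For all $a,s\in\{0,\dots,d\}$ there are finitely generated $R$-modules $M$ and $N$, with $N$ maximal Cohen--Macaulay, such that
\[
\depth M=a\qquad\text{and}\qquad\sup\{i\mid\Ext^i(M,N)\ne0\}=s.
\]
\end{cor}

\begin{proof}
Let $(M,N')$ realize the triple $(a,d,d-s)$. The module $N=(N')^*$ is maximal Cohen--Macaulay and isomorphic to $\RHom(N',R)$. Adjunction yields $\RHom(M,N)\simeq\RHom(M\otimes N',R)$. As $R$ is Gorenstein, the last non-zero cohomology of this complex is in degree $d-\depth(M\otimes N')=s$.
\end{proof}

\end{document}
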